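\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Filt}{Filt}
\newcommand{\rest}{{\upharpoonright}}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\title[PRODUCTS AND PROJECTIVE DIMENSION]{PRODUCTS OF PROJECTIVE MODULES AND CHASE'S THEOREM IN HIGHER DIMENSION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Cort\'es-Izurdiaga characterized the rings over which products of flat modules have flat dimension at most $n$. We pass from flat to projective dimension. Over any ring, the class of modules of projective dimension at most $n$ is closed under products if and only if it is definable; the case $n=0$ is due to Chase. Over a countable ring $R$, the projective dimension of $R^\omega$ bounds that of every product of flat modules. This fails for uncountable rings, and the gap can be infinite: there is a Boolean ring of cardinality $\aleph_\omega$ and infinite global dimension over which every product of projective modules has projective dimension at most one. The same method shows that the flat Mittag-Leffler modules need not generate the flat cotorsion pair. All results are proved in ZFC.
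\end{abstract}

\maketitle

\section{INTRODUCTION}

This work is motivated by two theorems of Chase. The first says that products of flat right $R$-modules are flat precisely when $R$ is left coherent \cite[Theorem 2.1]{Chase}. The second says that products of projective right $R$-modules are projective precisely when $R$ is left coherent and every flat right $R$-module is projective \cite[Theorem 3.3]{Chase}.

The first theorem was extended to all dimensions by Cort\'es-Izurdiaga \cite[Theorem 4.2]{CI1}. He showed that the flat dimension of products of flat modules is controlled by a single power of $R$, and he computed it from relative Mittag-Leffler dimensions. The rings for which it is finite are called left weak coherent. He later generalized the result to hereditary Tor-pairs \cite[Theorem 2.1]{CI3}. Both papers start from Gorenstein regular rings, over which the modules of finite \emph{projective} dimension are closed under products. Their arguments, however, use the functor $\Tor$, and so concern classes closed under direct limits. The class $\mathcal P_n$ of modules of projective dimension at most $n$ is usually not such a class.

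Our objective is to find out how far \cite[Theorem 4.2]{CI1} can be strengthened by putting projective dimension in place of flat dimension. We obtain two positive results. Theorem \ref{t:definable} states that, for every ring and every $n$, if $\mathcal P_n$ is closed under products, then it is also closed under direct limits and pure submodules. This extends Chase's second theorem to all dimensions. Theorem \ref{t:countable} states that, for a countable ring, all products of flat modules belong to $\mathcal P_n$ as soon as $R^\omega$ does. It also identifies the one Mittag-Leffler condition that has to be added to weak $n$-coherence for this to happen. Both results rest on a lemma about reduced products, proved in Section 3.

It is natural to hope that countability is unnecessary, at least if one asks only for finiteness. The expected statement is this:
\begin{quote}
  \emph{All products of projective right $R$-modules have finite projective dimension if and only if $R$ is left weak coherent and all flat right $R$-modules have finite projective dimension.}
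\end{quote}
The ``if'' part is immediate. The analogous statement for direct sums is true: if all free modules have cotorsion dimension at most $n$, then all flat modules belong to $\mathcal P_n$. This was proved by Cort\'es-Izurdiaga, Estrada and Fresneda \cite{CEF}, extending work of \v Saroch and \v S\v tov\'\i\v cek \cite{SS}.

In Section 5 we disprove the expected statement. Over the free Boolean ring on $\aleph_m$ generators, which has a flat module of projective dimension $m+1$, every product of projective modules has projective dimension at most one (Theorem \ref{t:free}). Thus Theorem \ref{t:countable} already fails for a ring of cardinality $\aleph_1$. Gluing these rings gives a Boolean ring of cardinality $\aleph_\omega$ with the same bound on products and with a flat module of infinite projective dimension (Theorem \ref{t:infinite}). Neither the bound one nor the cardinality $\aleph_\omega$ can be lowered.

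The method has a further application. Bazzoni and \v S\v tov\'\i\v cek proved that, over a countable ring, the flat Mittag-Leffler modules generate the flat cotorsion pair \cite[Theorem 6]{BS}. This was extended in \cite{CI2} to rings whose flat modules are filtered by totally ordered direct limits of projective modules. As far as we know, the general case had remained undecided. Corollary \ref{c:FM} gives a counterexample of cardinality $\aleph_1$.

\section{PRELIMINARIES}

Rings have an identity, and modules are right modules unless stated otherwise. The letter $n$ denotes an element of $\omega$. We write $\mathcal P_n$ and $\mathcal F_n$ for the classes of modules of projective, respectively flat, dimension at most $n$. The $n$th syzygy in a projective resolution $P_\bullet$ of $M$ is the cokernel of $P_{n+1}\to P_n$, so the $0$th syzygy is $M$.

The ring $R$ is \emph{left weak $n$-coherent} if every product of flat modules lies in $\mathcal F_n$, and \emph{left weak coherent} if this holds for some $n$. By \cite[Theorem 4.2]{CI1}, weak $n$-coherence can be tested on one sufficiently large power of $R$. It is also equivalent to every finitely generated left ideal having dimension at most $n$ relative to the modules that are Mittag-Leffler with respect to the flat modules.

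For a set of modules $\mathcal S$, let $\Filt\mathcal S$ be the class of unions of continuous well ordered chains that start at $0$ and have consecutive factors isomorphic to members of $\mathcal S$. Classes of this form are called \emph{deconstructible}. By Auslander's lemma \cite{Auslander}, $\mathcal P_n$ is closed under such filtrations. Moreover, $\mathcal P_n=\Filt\mathcal S$ for a set $\mathcal S$ of modules of cardinality at most $|R|+\aleph_0$ \cite[Lemma 8.9]{GT}. We need the following part of Hill's lemma \cite[Theorem 7.10]{GT}.

\begin{lemma}\label{l:Hill}
  Let $\kappa\geq|R|$ be an infinite cardinal, $\mathcal S$ a set of modules of cardinality at most $\kappa$, and $P\in\Filt\mathcal S$. Every subset of $P$ of cardinality at most $\kappa$ is contained in a submodule $S$ with $|S|\leq\kappa$ and $P/S\in\Filt\mathcal S$.
\end{lemma}

A class is \emph{definable} if it is closed under products, direct limits and pure submodules. It is then closed under direct sums and pure quotients as well. We write $\langle M\rangle$ for the least definable class containing $M$. Every implication between positive primitive (pp) formulas that is valid in $M$ is valid in each member of $\langle M\rangle$. For these facts see \cite[Theorems 3.4.7 and 3.4.8]{Prest}. Note that $\langle R\rangle$ contains all products of flat modules.

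A module $M$ is \emph{Mittag-Leffler} if $M\otimes\prod_iN_i\to\prod_i(M\otimes N_i)$ is injective for every family of left modules $N_i$. The class of flat Mittag-Leffler modules contains the projective modules and is closed under direct sums and pure submodules. Its countably generated members are projective \cite[Chapter 3]{GT}. By Schanuel's lemma, whether an $n$th syzygy belongs to this class does not depend on the resolution.

\begin{lemma}\label{l:syzygy}
  Let $0\to A\to B\to C\to0$ be pure exact, with $B\in\mathcal F_n$. Then $A,C\in\mathcal F_n$. Given $n$th syzygies $K_A$ of $A$ and $K_C$ of $C$, there is a pure exact sequence of flat modules $0\to K_A\to K_B\to K_C\to0$ in which $K_B$ is an $n$th syzygy of $B$.
\end{lemma}

\begin{proof}
  The sequence of character modules splits, which gives the first claim. The horseshoe lemma gives the sequence of syzygies, and it is pure because $K_C$ is flat.
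\end{proof}

Finally, we shall use the periodicity theorem of Benson and Goodearl \cite[Theorem 2.5]{BG}: if $0\to K\to L\to K\to0$ is exact, with $K$ flat and $L$ projective, then $K$ is projective.

\section{PRODUCTS IN A DECONSTRUCTIBLE CLASS}

In this section we show that a deconstructible class with enough products contains pure extensions of reduced products. The method of placing modules on a tree and counting its branches comes from \cite{SlT}; see \cite{CI2} for trees of uncountable height. \v Saroch and Trlifaj \cite{ST} combined it with Hill's lemma to obtain closure under direct limits from a different hypothesis. Here we apply it to the whole product over the tree and detect purity by tensoring.

Let $\theta$ be an infinite regular cardinal and $(A_\alpha)_{\alpha<\theta}$ a family of modules. Put $\Pi=\prod_{\alpha<\theta}A_\alpha$, and let $\Pi_b$ consist of the elements that vanish from some ordinal on. We call $\Pi/\Pi_b$ the \emph{reduced product} of the family. If $N$ is a finitely presented left module, then $-\otimes N$ commutes with products and direct limits. Hence $(\Pi/\Pi_b)\otimes N$ is the reduced product of the groups $A_\alpha\otimes N$.

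\begin{lemma}\label{l:tree}
  Let $\kappa$ and $\mathcal S$ be as in Lemma \ref{l:Hill}, and assume that $\kappa^{<\theta}=\kappa<\kappa^\theta$. Let $T$ be the set of all maps $t\colon\alpha\to\kappa$ with $\alpha<\theta$, and write $\ell(t)=\alpha$. Suppose that
  \[
    P=\prod_{t\in T}A_{\ell(t)}
  \]
  belongs to $\Filt\mathcal S$. Then every pure submodule $M$ of $\Pi/\Pi_b$ with $|M|\leq\kappa$ embeds purely in a member of $\Filt\mathcal S$.
\end{lemma}

\begin{proof}
  Choose a submodule $L\leq\Pi$ with $|L|\leq\kappa$ that maps onto $M$. For each $\eta\colon\theta\to\kappa$ define $\iota_\eta\colon\Pi\to P$ as follows: $\iota_\eta(a)$ has entry $a_\alpha$ at the node $\eta\rest\alpha$, for each $\alpha<\theta$, and entry zero at all other nodes.

  If $a$ vanishes from $\beta$ on, then $\iota_\eta(a)$ depends only on $a$ and $\eta\rest\beta$. Since $|T|=\kappa$, the set $\bigcup_\eta\iota_\eta(L\cap\Pi_b)$ has at most $\kappa$ elements. By Lemma \ref{l:Hill}, it lies in a submodule $S$ with $|S|\leq\kappa$ and $P/S\in\Filt\mathcal S$. Each $\iota_\eta$ therefore induces a homomorphism $f_\eta\colon M\to P/S$. We claim that one of these is a pure monomorphism.

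  Suppose not, and fix representatives of the finitely presented left modules; there are at most $\kappa$ of them. For each $\eta$ we can find such a representative $N$ and elements $z\in L\otimes N$ and $s\in S\otimes N$ with two properties: the image of $z$ in $M\otimes N$ is nonzero, and $(\iota_\eta\otimes1)(z)$ is the image of $s$ in $P\otimes N$. There are at most $\kappa$ triples $(N,z,s)$, and there are $\kappa^\theta>\kappa$ maps $\eta$. So two distinct maps $\eta$ and $\eta'$ give the same triple, and
  \[
    (\iota_\eta\otimes1)(z)=(\iota_{\eta'}\otimes1)(z)
    \quad\text{in}\quad P\otimes N=\prod_{t\in T}(A_{\ell(t)}\otimes N).
  \]
  Let $(z_\alpha)_\alpha$ be the image of $z$ in $\prod_\alpha(A_\alpha\otimes N)$. For all large $\alpha$ we have $\eta\rest\alpha\neq\eta'\rest\alpha$, and comparing the entries at $\eta\rest\alpha$ gives $z_\alpha=0$. Thus $z$ vanishes in $(\Pi/\Pi_b)\otimes N$. As $M$ is pure, $z$ vanishes in $M\otimes N$, a contradiction.
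\end{proof}

\begin{theorem}\label{t:closure}
  Let $\mathcal X$ be a deconstructible class closed under products. Then the class $\mathcal D$ of modules that embed purely in a member of $\mathcal X$ is definable.
\end{theorem}

\begin{proof}
  Clearly $\mathcal D$ is closed under pure submodules and products. For direct limits it suffices to consider well ordered systems \cite[Corollary 1.7]{AR}. Passing to a cofinal subset, we may consider a system $(F_\alpha)_{\alpha<\theta}$ in $\mathcal D$, with $\theta$ infinite and regular and with maps $\tau_{\alpha\beta}$.

  Choose pure embeddings $F_\alpha\to A_\alpha$ with $A_\alpha\in\mathcal X$. Sending $x\in F_\alpha$ to the class of $(\tau_{\alpha\beta}(x))_{\beta\geq\alpha}$ embeds $\varinjlim F_\alpha$ in the reduced product of the $F_\alpha$. The latter embeds in the reduced product $\Pi/\Pi_b$ of the $A_\alpha$. Both embeddings are pure, because their construction commutes with tensoring by finitely presented modules.

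  Write $\mathcal X=\Filt\mathcal S$. Let $\kappa$ be a strong limit cardinal of cofinality $\theta$ that exceeds $|R|$, $|\Pi|$ and the cardinalities of the members of $\mathcal S$. Then $\kappa^{<\theta}=\kappa<\kappa^\theta$. Lemma \ref{l:tree} gives $\Pi/\Pi_b\in\mathcal D$, and so $\varinjlim F_\alpha\in\mathcal D$.
\end{proof}

\section{WHEN DIRECT PRODUCTS HAVE BOUNDED PROJECTIVE DIMENSION}

We begin with the extension of Chase's second theorem that holds over all rings.

\begin{theorem}\label{t:definable}
  For any ring $R$ and any $n$, the following conditions are equivalent:
  \begin{enumerate}
  \item $\mathcal P_n$ is closed under products.
  \item $\mathcal P_n$ is definable.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Only (1) $\Rightarrow$ (2) needs proof. Let $\mathcal D$ be the class of modules that embed purely in a member of $\mathcal P_n$. It is definable by Theorem \ref{t:closure}, so it is enough to show that $\mathcal D\subseteq\mathcal P_n$.

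  Let $Z^0\in\mathcal D$. Since $\mathcal D$ is closed under pure quotients, we can construct pure exact sequences
  \[
    0\longrightarrow Z^i\longrightarrow A^i\longrightarrow Z^{i+1}\longrightarrow0\qquad(i\geq0)
  \]
  with $A^i\in\mathcal P_n$ and $Z^{i+1}\in\mathcal D$. Fix an $n$th syzygy $K^i$ of each $Z^i$. Lemma \ref{l:syzygy} gives exact sequences
  \begin{equation}\label{e:periodic}
    0\longrightarrow K^i\longrightarrow L^i\longrightarrow K^{i+1}\longrightarrow0
  \end{equation}
  in which $K^i$ is flat and $L^i$, being an $n$th syzygy of $A^i$, is projective. A projective resolution of the flat module $K^0$ supplies sequences \eqref{e:periodic} with the same properties for $i<0$.

  Summing over $i\in\mathbb Z$, we obtain an exact sequence $0\to K\to L\to K\to0$ with $K=\bigoplus_iK^i$ flat and $L$ projective. By the theorem of Benson and Goodearl, $K$ is projective. Hence $K^0$ is projective and $Z^0\in\mathcal P_n$.
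\end{proof}

\begin{corollary}\label{c:flats}
  If $\mathcal P_n$ is closed under products, then it contains every product of flat modules. In particular, over a von Neumann regular ring, $\mathcal P_n$ is closed under products if and only if the right global dimension is at most $n$.
\end{corollary}

\begin{proof}
  By the theorem, $\langle R\rangle\subseteq\mathcal P_n$. Over a von Neumann regular ring every module is flat.
\end{proof}

For $n=0$ the first assertion says that $R$ is right perfect and left coherent, as in Chase's theorem. Over a countable ring, one product is enough to reach the conclusion of Corollary \ref{c:flats}. We prove this for powers of an arbitrary module.

\begin{proposition}\label{p:power}
  Let $R$ be a countable ring and $M$ any module. The following conditions are equivalent:
  \begin{enumerate}
  \item $M^\omega\in\mathcal P_n$.
  \item The $n$th syzygies of $M^\omega/M^{(\omega)}$ are flat and Mittag-Leffler.
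  \item $\langle M\rangle\subseteq\mathcal P_n$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Put $Q=M^\omega/M^{(\omega)}$. Both $M^\omega$ and $Q$ belong to $\langle M\rangle$, so (3) implies (1) and (2).

  For the converses, we first recall why every nonzero countable $N\in\langle M\rangle$ embeds purely in $Q$. Write $N=\{a_i:i\in\omega\}$ and consider pp formulas in the variables $x_i$, $i\in\omega$. List those satisfied by $(a_i)_i$ as $\varphi_0,\varphi_1,\dots$. List the others as $\psi_0,\psi_1,\dots$, repeating each one infinitely often. The implication $\varphi_0\wedge\dots\wedge\varphi_k\to\psi_k$ fails in $N$, hence in $M$. Choose a sequence $(m_i^k)_i$ in $M$ witnessing this, and let $q_i\in Q$ be the class of $(m_i^k)_k$. A pp formula holds in $Q$ exactly when it holds in all but finitely many coordinates. So $(q_i)_i$ and $(a_i)_i$ satisfy the same pp formulas, and $a_i\mapsto q_i$ is a pure embedding.

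  Now assume (1) or (2), and let $N\in\langle M\rangle$ be countable. Then $N$ embeds purely in a module $X$ whose $n$th syzygies are flat and Mittag-Leffler. Under (2) we take $X=Q$. Under (1) we obtain $X\in\mathcal P_n$ from Lemma \ref{l:tree}, with $\kappa=\theta=\aleph_0$ and $A_\alpha=M$, since then $P\cong M^\omega$. Choose a countable $n$th syzygy $K$ of $N$. By Lemma \ref{l:syzygy}, $K$ is a pure submodule of a flat Mittag-Leffler module. Being countable, it is projective, and so $N\in\mathcal P_n$.

  Finally, as $R$ is countable, every member of $\langle M\rangle$ is the union of a continuous chain of pure submodules with countable factors. These factors belong to $\langle M\rangle$, hence to $\mathcal P_n$. Auslander's lemma gives (3).
\end{proof}

Taking $M=R$, we obtain the projective form of \cite[Theorem 4.2]{CI1}.

\begin{theorem}\label{t:countable}
  For a countable ring $R$, the following conditions are equivalent:
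  \begin{enumerate}
  \item Every product of flat modules has projective dimension at most $n$.
  \item Every product of projective modules has projective dimension at most $n$.
  \item $R^\omega$ has projective dimension at most $n$.
  \item $R$ is left weak $n$-coherent, and the $n$th syzygies of $R^\omega/R^{(\omega)}$ are Mittag-Leffler.
  \item $\langle R\rangle\subseteq\mathcal P_n$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The implications (5) $\Rightarrow$ (1) $\Rightarrow$ (2) $\Rightarrow$ (3) and (5) $\Rightarrow$ (4) are clear. Under (4), the pure quotient $R^\omega/R^{(\omega)}$ of $R^\omega$ lies in $\mathcal F_n$, so its $n$th syzygies are also flat. Thus each of (3) and (4) implies (5), by Proposition \ref{p:power}.
\end{proof}

\section{PRODUCTS OVER FREE BOOLEAN RINGS}

In this section we show that the hypotheses of Theorems \ref{t:definable} and \ref{t:countable} are sharp. The idea is to give a product of free modules an injective resolution whose $j$th term has projective dimension at most $j+1$. Dimension shifting then leaves the bound one.

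Let $\Lambda$ be an infinite set. Let $R$ be the ring of functions $\mathbb F_2^\Lambda\to\mathbb F_2$ that depend on finitely many coordinates, that is, the free Boolean ring on $\Lambda$. Every $R$-module is flat, and we write scalars on the left. We use two known facts.
\begin{itemize}
\item If an ideal $I$ has at most $\aleph_j$ generators, where $j\in\omega$, then $\pd R/I\leq j+1$. Indeed, $R/I$ is the direct limit of at most $\aleph_j$ projective modules, and \cite{Osofsky} applies.
\item If $|\Lambda|=\aleph_m$ with $m\in\omega$, then $R$ has global dimension $m+1$ \cite{Pierce}.
\end{itemize}

For $r\in R$, let $\supp r$ be the finite set of coordinates on which $r$ depends. For $B\subseteq\Lambda$, put $R_B=\{r:\supp r\subseteq B\}$. The group $G=\mathbb F_2^{(\Lambda)}$ acts on $R$ by ring automorphisms, $g(r)(x)=r(x+g)$, and this action preserves supports. We write $G=G_B\oplus G^B$, where $G_B=\mathbb F_2^{(B)}$ and $G^B=\mathbb F_2^{(\Lambda\setminus B)}$. Thus $G^B$ fixes $R_B$ pointwise.

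Given $a\in R$ and $B\subseteq\Lambda$, put $F=(\supp a)\setminus B$. There is a unique expression
\begin{equation}\label{e:atoms}
  a=\sum_b c_b\,b\qquad(c_b\in R_B),
\end{equation}
where $b$ runs over the atoms of the finite ring $R_F$. These atoms are orthogonal and have sum $1$, and $G_F$ permutes them simply transitively.

\begin{definition}
  A subset of $R$ is \emph{independent} if its elements are nonconstant and have pairwise disjoint supports. For an infinite cardinal $\mu$, a module is \emph{$\mu$-torsion-free} if no nonzero element is annihilated by an independent set of cardinality $\mu$.
\end{definition}

The $\mu$-torsion-free modules are closed under submodules and products. Since $R$ is commutative, they are also closed under injective hulls.

\begin{lemma}\label{l:ideal}
  Let $I$ be an ideal and $\mu$ an infinite cardinal. There is $B\subseteq\Lambda$ with $|B|\leq\mu$ such that:
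  \begin{enumerate}
  \item Every homomorphism from $I$ to a $\mu$-torsion-free module that vanishes on $I\cap R_B$ is zero.
  \item If $R/I$ is $\mu$-torsion-free, then $I$ is generated by $I\cap R_B$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For each $c\in R\setminus I$, choose a maximal independent subset $U_c$ of $\{u\in R:cu\in I\}$. If it has more than $\mu$ elements, replace it by a subset of cardinality $\mu$. By a closure argument of length $\omega$, there is $B$ with $|B|\leq\mu$ such that $U_c\subseteq R_B$ for every $c\in R_B\setminus I$.

  Let $a\in I$, written as in \eqref{e:atoms}. Each term $c_bb=ab$ lies in $I$. Suppose that $c=c_b\notin I$ for some $b$. Then $b$ is nonconstant and its support is disjoint from $B$, so $b$ could be added to $U_c$. This forces $|U_c|=\mu$.

  In (2) this cannot occur, since $U_c$ annihilates $c+I\neq0$. So every $c_b$ belongs to $I\cap R_B$, as required.

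  For (1), let $f$ be such a homomorphism. If $c_b\in I$, then $f(c_bb)=bf(c_b)=0$. If $c=c_b\notin I$, then for each $u\in U_c$ we have $cu\in I\cap R_B$, whence $uf(cb)=bf(cu)=0$. As $|U_c|=\mu$, we get $f(cb)=0$. Therefore $f(a)=0$.
\end{proof}

Next we use the symmetries of $R$ to bound projective dimensions.

\begin{definition}
  An \emph{equivariant module} is an $R$-module $N$ with an additive action of $G$ such that $g(ry)=g(r)g(y)$. It is \emph{$\mu^<$-supported} if each of its elements is fixed by $G^B$ for some $B$ with $|B|<\mu$.
\end{definition}

Free modules, with the coordinatewise action, are $\aleph_0^<$-supported. The quotient of a $\mu^<$-supported module by a $G$-stable submodule is $\mu^<$-supported.

\begin{lemma}\label{l:supported}
  Let $N$ be an equivariant module and $j\in\omega$.
  \begin{enumerate}
  \item If $N$ is $\aleph_j^<$-supported, then it is $\aleph_j$-torsion-free.
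  \item If $N$ is $\aleph_{j+1}^<$-supported, then $\pd N\leq j+1$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We start with an observation. Suppose that $G^B$ fixes $y\in N$ and stabilizes a submodule $L$. Then the ideal $I=\{r:ry\in L\}$ is $G^B$-stable. If $a\in I$ is written as in \eqref{e:atoms}, then $c_bb\in I$, and so
  \[
    c_b=\sum_{g\in G_F}g(c_bb)\in I.
  \]
  In particular, $I$ is generated by $I\cap R_B$.

  (1) Let $y$ be fixed by $G^B$, where $|B|<\aleph_j$. An independent set of cardinality $\aleph_j$ contains an element $a$ whose support is disjoint from $B$. One of the coefficients of $a$ in \eqref{e:atoms} equals $1$. If $ay=0$, the observation with $L=0$ gives $y=0$.

  (2) Well order $N$ as $(y_\xi)_\xi$, and let $N_\xi$ be the submodule generated by the orbits $Gy_\zeta$ with $\zeta<\xi$. These submodules are $G$-stable and form a filtration of $N$. Fix $\xi$, and choose $B$ with $|B|\leq\aleph_j$ such that $G^B$ fixes $y_\xi$. Since $G$ is abelian, $G^B$ fixes every element of $Gy_\xi$.

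  Refine the step from $N_\xi$ to $N_{\xi+1}$ by adjoining these elements one at a time, taking unions at limits. All intermediate submodules are $G^B$-stable. By the observation, each factor has the form $R/I$ with $I$ generated by at most $\aleph_j$ elements. So each factor lies in $\mathcal P_{j+1}$, and Auslander's lemma applies.
\end{proof}

The following lemma is the main step. Lemma \ref{l:ideal} plays in it the role that the chain condition on annihilators plays in Faith's criterion for $\Sigma$-injectivity \cite{Faith}.

\begin{lemma}\label{l:embedding}
  Let $N$ be an $\aleph_j$-torsion-free and $\aleph_{j+1}^<$-supported equivariant module. Then $N$ embeds equivariantly in an equivariant module $C$ that has both properties and is injective as an $R$-module.
\end{lemma}

\begin{proof}
  Put $\mu=\aleph_j$, and let $E$ be the injective hull of the $R$-module $N$. Let $H$ be the group of all maps $\phi\colon G\to E$. The rules
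  \[
    (r\phi)(g)=g(r)\phi(g),\qquad (h\phi)(g)=\phi(g+h)\qquad(r\in R,\ g,h\in G)
  \]
  make $H$ an equivariant module. As an $R$-module, $H$ is a product of twists of $E$ by automorphisms that preserve supports. So $H$ is $\mu$-torsion-free.

  Let $C$ consist of the elements of $H$ fixed by $G^B$ for some $B$ with $|B|\leq\mu$. It is a $G$-stable submodule with the two required properties. The map sending $y$ to $(g\mapsto g(y))$ is an equivariant embedding of $N$ in $C$.

  We check Baer's criterion for $C$. Let $f\colon I\to C$ be a homomorphism from an ideal, and take $B$ as in Lemma \ref{l:ideal}. Since $|R_B|\leq\mu$, there is $B'\supseteq B$ with $|B'|\leq\mu$ such that $G^{B'}$ fixes $f(a)$ for all $a\in I\cap R_B$. Every twist of $E$ is injective. Hence, for each $g\in G_{B'}$, there is $y_g\in E$ with
  \[
    f(a)(g)=g(a)\,y_g\qquad(a\in I).
  \]
  Define $\phi(g+h)=y_g$ for $g\in G_{B'}$ and $h\in G^{B'}$. Then $\phi\in C$. For $a\in I\cap R_B$, the maps $f(a)$ and $a\phi$ are fixed by $G^{B'}$ and agree on $G_{B'}$, so they are equal. Applying Lemma \ref{l:ideal}(1) to the homomorphism $a\mapsto f(a)-a\phi$, we get $f(a)=a\phi$ for all $a\in I$.
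\end{proof}

\begin{proposition}\label{p:injective}
  Every injective $\aleph_j$-torsion-free $R$-module $E$ satisfies $\pd E\leq j+1$.
\end{proposition}

\begin{proof}
  By Zorn's lemma, $E$ has an essential submodule of the form $\bigoplus_iR/I_i$. By Lemma \ref{l:ideal}(2), each $I_i$ is generated by elements of some $R_{B_i}$ with $|B_i|\leq\aleph_j$. Put
  \[
    N=\bigoplus_i\ \bigoplus_{J\in\{g(I_i)\,:\,g\in G\}}R/J,
  \]
  and let $G$ act for each $i$ by $g(r+J)=g(r)+g(J)$. Each summand is a twist of some $R/I_i$, so $N$ is $\aleph_j$-torsion-free. An element $r+J$ with index $i$ is fixed by $G^{B_i\cup\supp r}$, so $N$ is $\aleph_{j+1}^<$-supported.

  Embed $N$ in a module $C$ as in Lemma \ref{l:embedding}. The inclusion of $\bigoplus_iR/I_i$ in $C$ extends to an embedding of $E$, which splits. By Lemma \ref{l:supported}(2), $\pd E\leq\pd C\leq j+1$.
\end{proof}

We can now prove the main results of this section.

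\begin{theorem}\label{t:free}
  Let $R$ be the free Boolean ring on $\aleph_m$ generators, where $m\in\omega$. Then every product of projective $R$-modules has projective dimension at most one, although $R$ has a flat module of projective dimension $m+1$.
\end{theorem}

\begin{proof}
  The second assertion is Pierce's theorem. For the first, we show by descending induction on $j\leq m$ that every product of $\aleph_j^<$-supported equivariant modules has projective dimension at most $j+1$. For $j=m$ this holds because the global dimension is $m+1$.

  Let $j<m$, and let $(N_x)_{x\in X}$ be a family of $\aleph_j^<$-supported modules. Each $N_x$ is $\aleph_j$-torsion-free by Lemma \ref{l:supported}(1), so Lemma \ref{l:embedding} provides embeddings $N_x\to C_x$. Consider the exact sequence
  \[
    0\longrightarrow\prod_{x\in X}N_x\longrightarrow\prod_{x\in X}C_x\longrightarrow\prod_{x\in X}C_x/N_x\longrightarrow0.
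  \]
  The middle term is injective and $\aleph_j$-torsion-free, so it lies in $\mathcal P_{j+1}$ by Proposition \ref{p:injective}. The modules $C_x/N_x$ are $\aleph_{j+1}^<$-supported, so the last term lies in $\mathcal P_{j+2}$ by the induction hypothesis. It follows that the first term lies in $\mathcal P_{j+1}$.

  The case $j=0$ covers products of free modules. Every product of projective modules is a direct summand of such a product.
\end{proof}

For $m=1$ we get a ring of cardinality $\aleph_1$ that satisfies condition (2) of Theorem \ref{t:countable} with $n=1$, but not condition (1).

\begin{theorem}\label{t:infinite}
  There is a Boolean ring $A$ of cardinality $\aleph_\omega$ such that:
  \begin{enumerate}
  \item Every product of projective $A$-modules has projective dimension at most one.
  \item Some flat $A$-module has infinite projective dimension.
  \item For every $n$, the supremum of the projective dimensions of products of modules in $\mathcal P_n$ is exactly $n+1$.
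  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $A_m$ be the free Boolean ring on $\aleph_m$ generators. Let $A$ be the subring of $\prod_{m\in\omega}A_m$ generated by $1$ and $J=\bigoplus_mA_m$, and let $e_m$ be the identity of $A_m$. Since $A_m=e_mA$ is a direct factor of $A$, an $A_m$-module has the same projective dimension over both rings. The ideal $J$ is projective and $A/J\cong\mathbb F_2$, so every module annihilated by $J$ lies in $\mathcal P_1$.

  (1) Let $P$ be a product of projective $A$-modules. Each $e_mP$ is a product of projective $A_m$-modules. By Theorem \ref{t:free}, $JP=\bigoplus_me_mP$ lies in $\mathcal P_1$. So does $P/JP$, and hence so does $P$.

  (2) Choose an $A_m$-module of projective dimension $m+1$ for each $m$, and take their direct sum. It is flat because $A$ is Boolean.

  (3) Given modules in $\mathcal P_n$, take the product of projective resolutions of length $n$. By (1), this is a resolution of length $n$ by modules in $\mathcal P_1$, which gives the upper bound. By (2) and Corollary \ref{c:flats}, $\mathcal P_n$ is not closed under products, so the bound is attained.
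\end{proof}

The ring $A$ is coherent, so it refutes the statement displayed in the introduction. The example is optimal in two respects. By Chase's theorem, the bound in (1) cannot be zero. Also, over a ring of cardinality at most $\aleph_m$ all flat modules lie in $\mathcal P_{m+1}$ \cite{Simson}, so no smaller ring satisfies (2). Part (3) shows that Corollary \ref{c:flats} is sharp: if products are allowed to raise the dimension by one, then flat modules may have infinite projective dimension.

We turn to the application to cotorsion pairs. Recall that a module $C$ is \emph{cotorsion} if $\Ext^1_R(F,C)=0$ for every flat module $F$.

\begin{corollary}\label{c:FM}
  Let $R$ be the free Boolean ring on $\aleph_1$ generators. Then every flat Mittag-Leffler module has projective dimension at most one. Consequently, there is a module $C$ that is not cotorsion but satisfies $\Ext^1_R(M,C)=0$ for every flat Mittag-Leffler module $M$.
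\end{corollary}

\begin{proof}
  Let $M$ be flat and Mittag-Leffler. Every cyclic submodule of $M$ is pure, hence projective, hence $\aleph_0$-torsion-free by Lemma \ref{l:supported}(1). So $M$ and its injective hull $E$ are $\aleph_0$-torsion-free. Proposition \ref{p:injective} gives $\pd E\leq1$. Since the global dimension is two, $\pd E/M\leq2$, and therefore $\pd M\leq1$.

  Now choose modules $F$ and $W$ with $\Ext^2_R(F,W)\neq0$, and let $C$ be the quotient of the injective hull of $W$ by $W$. Then $\Ext^1_R(-,C)\cong\Ext^2_R(-,W)$. This functor vanishes on all flat Mittag-Leffler modules, but not on the flat module $F$.
\end{proof}

We close with two comments on the scope of these results.

\begin{remark}\upshape
  The criterion of \cite[Theorem 4.2]{CI1} involves one bound for all finitely generated left ideals, although the abstract of that paper omits this. Gluing as in Theorem \ref{t:infinite} shows that the uniformity is needed.

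  For $m\geq1$, let $T_m$ be the radical square zero algebra over $\mathbb F_2$ of the quiver with vertices $0,\dots,m+1$, one arrow $i\to i+1$ for each $i<m$, and countably infinitely many arrows $m\to m+1$. We use the convention under which the $m$th syzygy of the simple left module $S_0$ is $S_m$. The algebra $T_m$ has finite global dimension. As $S_m$ is finitely generated but not finitely presented, there is a set $X$ with
  \[
    \Tor^{T_m}_m(T_m^X,S_0)\cong\ker(T_m^X\otimes S_m\to S_m^X)\neq0.
  \]
  Hence the subring $T$ of $\prod_mT_m$ generated by $1$ and $\bigoplus_mT_m$ is not left weak coherent. However, each finitely generated left ideal of $T$ is the direct sum of left ideals of finitely many $T_m$ and a direct summand of $T$. So it has finite projective dimension, and therefore finite relative Mittag-Leffler dimension.
\end{remark}

\begin{remark}\upshape
  One implication of Theorem \ref{t:countable} is not settled here for uncountable rings. We do not know whether $\pd R^X\leq n$ for all sets $X$ implies the same bound for all products of projective modules.
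\end{remark}

\end{document}
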